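\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clj}{\mathcal{J}}

\title{A Short Proof of Asymptotic Optimality of the Averaged $c\mu$ Rule\\ for Markov Modulated Multiclass Queues in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper concerns the scheduling of a heavily loaded single-server multiclass queue whose rates are modulated by a finite Markov chain. Budhiraja, Ghosh and Liu showed that the $c\mu$ rule, formed with the averaged service rates, is asymptotically optimal for a discounted linear holding cost. We give a short proof of their theorem, under the same hypotheses and in all of their regimes, that uses no weak convergence theory. Mean queue lengths are compared, before any limit is taken, with a one-dimensional workload process that does not depend on the policy. The discounted mean of that process is then computed by optional stopping. The same computation gives both the lower and the upper bound, together with a closed formula for the limiting cost.

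\medskip\noindent
{\bf AMS subject classifications:} Primary 60K25, 90B36; secondary 90B22, 60G44.

\medskip\noindent
{\bf Keywords:} Markov modulation, heavy traffic, scheduling, $c\mu$ rule, asymptotic optimality, work conservation, Poisson equation, first passage times.
\end{abstract}

\section{Introduction}

Scheduling problems in heavy traffic are usually studied through the Brownian control problems of Harrison \cite{harrison}. One solves a limiting problem, reads off a policy, and justifies it by weak convergence. For a single server with linear holding costs the resulting policy is the $c\mu$ rule, which ranks the classes by holding cost times service rate. See \cite{bvw} for the exact optimality of this rule in a discrete time model with constant service rates, and \cite{vm} for a heavy traffic theory with convex costs. Heavy traffic limits for queues in a Markov environment can be found in \cite{asm87,falin,tv}, and a control problem for many-server queues in such an environment is treated in \cite{adpz}.

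Budhiraja, Ghosh and Liu \cite{bgl} considered a sequence of single-server systems with $K$ classes, in the $n^{th}$ of which the environment runs at speed $n^\nu$, $\nu>-1$. The environment modulates the arrival rates and, when $\nu>1/2$, the service rates as well. Their main theorem states that the $c\mu^*$ rule, where $\mu^*$ is the vector of averaged service rates, is asymptotically optimal for an infinite horizon discounted cost. Their proof, the only one known to us, combines a functional central limit theorem for the environment, an averaging estimate, fluid and diffusion limits along arbitrary sequences of policies with bounded cost, the solution of a Brownian control problem, a state space collapse theorem and a uniform integrability argument.

The present paper proves the same theorem using Dynkin's formula, optional stopping and Doob's $L^2$ inequality. Of the steps just listed, only the averaging estimate remains. There are two reasons for this. First, we charge each job its service requirement when it arrives. The randomness of the services then belongs to an input process on which the policy has no influence, so no fluid limit for the allocations is needed. Since the cost is linear, it is enough to relate work to queue length in the mean, and there the relation is an identity. Second, the net input has no downward jumps, so its first passage times, and with them the discounted mean workload, can be evaluated with an exponential test function. Applied to all $K$ classes, this calculation gives the optimal cost. Applied to the first $K-1$ classes, it shows that they contribute nothing under the $c\mu^*$ rule. Fast and slow environments are covered at the same time.

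The tools themselves are not new. The policy invariance of the workload is classical (see \cite{apq}) and underlies \cite{vm}. Bounding the mean work of nested groups of classes is the idea behind conservation laws; see \cite{gnm} for a use in heavy traffic. For exponential martingales and first passage times of Markov additive processes, see \cite{ak,dikm} and \cite[Chapter XI]{apq}. Our test function is a perturbed test function in the sense of \cite{kushner}. Transforms have been combined with the Poisson equation to obtain steady state heavy traffic limits in \cite{falin,tv,hg}, and these works are the closest in method to our Lemma \ref{passage}. The averaging estimate, Lemma \ref{average}, rests on the same two facts as \cite[Lemma 5.2]{bgl}, namely that the Poisson equation yields a martingale and that the policy switches much less often than the environment, but it avoids the time discretization used there. No result of these papers is assumed below.

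Section \ref{model} sets up the model and Section \ref{main} states the theorem. Section \ref{work} compares queue lengths with the uncontrolled workload, and Section \ref{proofs} completes the proof. The appendix checks that our formula for the limiting cost agrees with the value found in \cite{bgl}.

We use the following notation. For a function $f$ and a probability vector $\pi$ on a finite set, $\|f\|=\max_y|f(y)|$ and $\pi(f)=\sum_y\pi_yf(y)$. The identity map on $[0,\infty)$ is $\iota$. For a real valued path $x$ we put
\[
\Gamma(x)(t)=\sup_{0\le s\le t}\big(x(t)-x(s)\big),\qquad t\ge0 .
\]
The constants $a_1,a_2,\ldots$, and those implicit in $O(\cdot)$, do not depend on $n$, on time, on the state of the environment or on the policy.

\section{Markov modulated multiclass queue}\label{model}

\subsection{Queueing model}

The model is that of \cite{bgl}. Let $\KK=\{1,\ldots,K\}$ be the set of classes. In the $n^{th}$ system the environment $Y^n$ is a Markov chain on a finite set $\LL$, with rate matrix $n^\nu\QQ^n$, unique stationary distribution $\pi^n$ and arbitrary initial distribution. The matrices $\QQ^n$ converge to an ergodic (irreducible) rate matrix $\QQ$, so $\pi^n$ converges to the stationary distribution $\pi$ of $\QQ$.

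\begin{assumption}\label{erg}
There are $a_0<\infty$ and $\rho\in(0,1)$ such that $|(e^{t\QQ^n})_{yy'}-\pi^n_{y'}|\le a_0\rho^t$ for all $n$, $t\ge0$ and $y,y'\in\LL$.
\end{assumption}

Class $i$ has arrival and service rate functions $\lambda^n_i,\mu^n_i:\LL\to[0,\infty)$, with averages $\lambda_i^{n,*}=\pi^n(\lambda_i^n)$ and $\mu_i^{n,*}=\pi^n(\mu_i^n)$.

\begin{assumption}\label{rates}
For all $i\in\KK$ and $y\in\LL$, $\lambda_i^n(y)\to\lambda_i(y)\in(0,\infty)$ and $\mu_i^{n,*}\to\mu_i^*\in(0,\infty)$.
\end{assumption}

Write $\lambda_i^*=\pi(\lambda_i)$. Since $\pi$ is strictly positive, all rates are bounded uniformly in $n$. Let $N^n_{a,i},N^n_{d,i}$, $i\in\KK$, be unit rate Poisson processes such that these $2K$ processes and $Y^n$ are mutually independent. The arrival process of class $i$ is
\[
A_i^n(t)=N_{a,i}^n\Big(\int_0^t\lambda_i^n(Y^n_s)\,ds\Big).
\]

For $f:\LL\to\RR$ let $G^nf=\int_0^\infty\big(e^{t\QQ^n}f-\pi^n(f)\big)dt$, and define $G$ in the same way from $\QQ$ and $\pi$. Assumption \ref{erg} gives
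\begin{equation}\label{poisson}
\QQ^nG^nf=\pi^n(f)-f,\qquad \|G^nf\|\le a_1\|f\|,\qquad G^n1=0,\qquad \pi^n(G^nf)=0 .
\end{equation}
By dominated convergence $G^n\to G$. With $g=Gf$ we also have
\begin{equation}\label{positive}
\pi(fGf)=-\pi(g\,\QQ g)=\frac12\sum_{y\ne y'}\pi_y\QQ_{yy'}\big(g(y')-g(y)\big)^2\ge0 .
\end{equation}

\subsection{Scheduling policies and scaling}

A policy is a process $T^n=(T_i^n)_{i\in\KK}$, where $T_i^n(t)=\int_0^t\dot T_i^n(s)\,ds$ is the time given to class $i$ up to time $t$, with $\dot T_i^n\ge0$ and $\sum_i\dot T_i^n\le1$. The system starts empty. The service clock, the departure process and the queue length of class $i$ are
\[
C_i^n(t)=\int_0^t\mu_i^n(Y_s^n)\dot T_i^n(s)\,ds,\qquad D_i^n(t)=N_{d,i}^n(C_i^n(t)),\qquad Q_i^n=A_i^n-D_i^n .
\]

\begin{definition}\label{adm}
The policy $T^n$ is \emph{admissible} if $Q^n_i\ge0$ for all $i$ and the following hold for some filtration $\{\clf^n_t\}$ satisfying the usual conditions.
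\begin{itemize}
\item[(i)] $\dot T^n$ is right continuous and changes value only at arrival and departure times.
\item[(ii)] $\dot T^n$ is $\{\clf_t^n\}$-adapted and $Y^n$ is an $\{\clf_t^n\}$-Markov process.
\item[(iii)] $A_i^n-\int_0^\cdot\lambda_i^n(Y^n_s)\,ds$ and $D_i^n-C_i^n$ are $\{\clf_t^n\}$-martingales for all $i$.
\end{itemize}
\end{definition}

In \cite{bgl} the filtration is fixed in advance. Letting it depend on the policy can only enlarge the class of competitors.

Time is scaled by $n$ and space by $n^\alpha$, where $\nu$ and $\alpha$ fall under one of the following cases.
\begin{equation}\label{cases}
\begin{aligned}
&\textbf{Case 1(a).} &&\nu>1/2, &&\alpha=1/2.\\
&\textbf{Case 1(b).} &&0<\nu\le1/2, &&\alpha=1/2, &&\mu_i^n\equiv\mu_i^{n,*}\text{ for all }i.\\
&\textbf{Case 2.} &&\nu=0, &&\alpha=1/2, &&\mu_i^n\equiv\mu_i^{n,*}\text{ for all }i.\\
&\textbf{Case 3.} &&{-1}<\nu<0, &&\alpha=(1-\nu)/2, &&\mu_i^n\equiv\mu_i^{n,*}\text{ for all }i.
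\end{aligned}
\end{equation}
In every case $1/2\le\alpha<1$ and
\begin{equation}\label{scales}
n^{1-2\alpha}\to1_{\{\nu\ge0\}},\qquad n^{1-2\alpha-\nu}\to1_{\{\nu\le0\}},\qquad n^{-\alpha-\nu}\to0 .
\end{equation}

\begin{assumption}[Heavy traffic]\label{ht}
We have $\sum_{i\in\KK}\lambda_i^*/\mu_i^*=1$ and, for each $i\in\KK$,
\[
n^{1-\alpha}\Big(\frac{\lambda_i^{n,*}}{\mu_i^{n,*}}-\frac{\lambda_i^*}{\mu_i^*}\Big)\to b_i\in\RR .
\]
\end{assumption}

Assumptions \ref{erg}--\ref{ht} and one of the cases in \eqref{cases} are in force from now on.

\section{Cost criterion and main result}\label{main}

Fix a discount rate $\gamma>0$ and holding costs $c_1,\ldots,c_K>0$. The scaled discounted mean of a process $Z$ and the cost of a policy $T^n$ are
\[
\clj^n[Z]=n^{-\alpha}\int_0^\infty e^{-\gamma t}\,\EE Z(nt)\,dt,\qquad \hat J^n(T^n)=\sum_{i\in\KK}c_i\,\clj^n[Q_i^n].
\]
Label the classes, breaking ties arbitrarily, so that $c_1\mu_1^*\ge c_2\mu_2^*\ge\cdots\ge c_K\mu_K^*$.

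\begin{definition}[$c\mu^*$ rule]
The policy $\T^n$ serves the nonempty class of smallest index:
\[
\dot\T_i^n(t)=1_{\{Q_1^n(t)=\cdots=Q_{i-1}^n(t)=0,\ Q_i^n(t)>0\}},\qquad i\in\KK .
\]
\end{definition}

Under $\T^n$ the process $(Y^n,A^n,D^n)$ is a Markov chain, in which $A_i^n$ and $D_i^n$ jump at rates $\lambda_i^n(Y^n)$ and $\mu_i^n(Y^n)\dot\T_i^n$. Thus $\T^n$ is admissible, with the filtration of this chain.

To describe the limiting cost, define for $k\in\KK$, $b\in\RR$ and $\sigma^2\ge0$
\[
\ell_k=\sum_{i\le k}\frac{\lambda_i}{\mu_i^*},\qquad
\frac{\sigma_k^2}{2}=1_{\{\nu\ge0\}}\sum_{i\le k}\frac{\lambda_i^*}{(\mu_i^*)^2}+1_{\{\nu\le0\}}\,\pi(\ell_kG\ell_k),\qquad
w(b,\sigma^2)=\frac{b+\sqrt{b^2+2\gamma\sigma^2}}{2\gamma^2}.
\]
By \eqref{positive}, $\sigma_k^2\ge0$. The value zero can occur in Case 3 and is allowed below.

\begin{theorem}\label{thm}
In each of the cases in \eqref{cases},
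\[
\lim_{n\to\infty}\hat J^n(\T^n)=\inf_{\{T^n\}}\liminf_{n\to\infty}\hat J^n(T^n)=J^*,\qquad\text{where}\quad J^*=c_K\mu_K^*\,w\Big(\sum_{i\in\KK}b_i,\ \sigma_K^2\Big)
\]
and $\{T^n\}$ ranges over all sequences of admissible policies.
\end{theorem}

\begin{remark}
The first equality is \cite[Theorem 3.1]{bgl}. In view of Appendix \ref{brownian}, the identification of the limit is \cite[Theorem 4.1]{bgl}. The proof in \cite{bgl} also yields weak convergence of the scaled queue lengths under $\T^n$, which we neither use nor prove.
\end{remark}

\section{Workload bounds}\label{work}

In the proofs we drop the superscript $n$ from processes and write $r=n^\nu$ and $m_i=\mu_i^{n,*}$, taking $n$ so large that all $m_i$ are positive.

Let $\xi_i(j)$ be the time of the $j^{th}$ jump of $N_{d,i}$, with $\xi_i(0)=0$. We regard $(\xi_i(j)-\xi_i(j-1))/m_i$ as the work brought by the $j^{th}$ job of class $i$. These amounts are independent exponential variables with mean $1/m_i$, and they are independent of $(Y,A)$. For $k\in\KK$ define
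\[
B_k(t)=\sum_{i\le k}\frac{\xi_i(A_i(t))}{m_i},\qquad R_k=\Gamma(B_k-\iota).
\]
So $R_k$ is the workload of a unit speed server fed by the first $k$ classes, and it does not depend on the policy. The effect of modulating the service rates is measured by
\[
\Phi(t)=\sum_{i\in\KK}\ \sup_{0\le s\le t}\Big|\frac{C_i(s)}{m_i}-T_i(s)\Big| .
\]

\begin{lemma}\label{compare}
Let $t\ge0$.
\begin{itemize}
\item[\rm(i)] Under the $c\mu^*$ rule, for every $k\in\KK$, $\displaystyle\sum_{i\le k}\frac{\EE Q_i(t)}{m_i}\le\EE R_k(t)+2\,\EE\Phi(t)$.
\item[\rm(ii)] Under every admissible policy, $\displaystyle\sum_{i\in\KK}\frac{\EE Q_i(t)+1}{m_i}\ge\EE R_K(t)-2\,\EE\Phi(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
For an admissible policy, put $W_k=B_k-\sum_{i\le k}C_i/m_i$. Independence gives $\EE\,\xi_i(A_i(t))=\EE A_i(t)$, and Definition \ref{adm}(iii) gives $\EE C_i(t)=\EE D_i(t)$. Hence
\begin{equation}\label{mean}
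\EE W_k(t)=\sum_{i\le k}\frac{\EE Q_i(t)}{m_i}.
\end{equation}
The process $I_k=\iota-\sum_{i\le k}T_i$ is nondecreasing, and by the definition of $\Phi$,
\begin{equation}\label{balance}
\big|W_k(s)-(B_k(s)-s)-I_k(s)\big|\le\Phi(t),\qquad 0\le s\le t .
\end{equation}

(i) Let $H=\{s\in[0,t]:Q_1(s)=\cdots=Q_k(s)=0\}$, which contains $0$. If $s\in H$ and $i\le k$, then $N_{d,i}(C_i(s))=A_i(s)$, so $C_i(s)\ge\xi_i(A_i(s))$. Thus $W_k(s)\le0$, and by \eqref{balance},
\[
W_k(t)\le W_k(t)-W_k(s)\le R_k(t)+I_k(t)-I_k(s)+2\Phi(t).
\]
Under the $c\mu^*$ rule, $I_k(t)-I_k(s)$ is the Lebesgue measure of $H\cap[s,t]$. Letting $s\to\sup H$ within $H$, we get $W_k(t)\le R_k(t)+2\Phi(t)$. Now use \eqref{mean}.

(ii) Define $B_K'$ and $W_K'$ like $B_K$ and $W_K$, with $\xi_i(A_i(\cdot)+1)$ in place of $\xi_i(A_i(\cdot))$. Then \eqref{balance} still holds, and so does \eqref{mean} with $Q_i(t)+1$ in place of $Q_i(t)$. The constraint $Q_i(s)\ge0$ means that $C_i(s)<\xi_i(A_i(s)+1)$, so $W_K'\ge0$. As $I_K$ is nondecreasing,
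\[
W_K'(t)\ge\sup_{0\le s\le t}\big(W_K'(t)-W_K'(s)\big)\ge\Gamma(B_K'-\iota)(t)-2\Phi(t).
\]
The process $B_K'-B_K'(0)$ has the same law as $B_K$, because each i.i.d.\ sequence of work amounts has merely been shifted by one place. Hence $\EE\,\Gamma(B_K'-\iota)(t)=\EE R_K(t)$, and (ii) follows by taking expectations.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{proofs}

Two lemmas describe the terms on the right in Lemma \ref{compare}. The first shows that $\Phi$ is negligible.

\begin{lemma}\label{average}
For every sequence of admissible policies, $\clj^n[\Phi]\to0$.
\end{lemma}

\begin{proof}
In Cases 1(b), 2 and 3, $\Phi\equiv0$. In Case 1(a), fix $i$ and let $f=\mu_i^n/m_i$ and $g=G^nf$. Then $\pi^n(f)=1$ and $\|g\|=O(1)$. By \eqref{poisson} and Dynkin's formula,
\[
M(t)=g(Y_t)-g(Y_0)+r\int_0^t(f(Y_s)-1)\,ds
\]
is an $\{\clf_t^n\}$-martingale. Its jumps are $O(1)$ and occur at rate $O(r)$, so its quadratic variation satisfies $\EE[M]_t\le a_2rt$. The process $u(s)=\dot T_i(s-)$ is predictable with values in $[0,1]$, and
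\[
r\Big(\frac{C_i(t)}{m_i}-T_i(t)\Big)=\int_{(0,t]}u(s)\,dM(s)-\int_{(0,t]}u(s)\,dg(Y_s).
\]
By Doob's $L^2$ inequality, the supremum over $[0,t]$ of the absolute value of the first integral has mean at most $2\sqrt{a_2rt}$. For the second, recall that departures never outnumber arrivals. By Definition \ref{adm}(i), $(0,t]$ therefore splits into at most $1+2\sum_jA_j(t)$ intervals on which $u$ is constant. On each of them the integral telescopes and contributes at most $2\|g\|$ in absolute value. Since $\EE A_j(t)=O(t)$, we obtain
\[
\EE\Phi(t)\le a_3\Big(\sqrt{\frac tr}+\frac{1+t}r\Big),\qquad\text{and so}\qquad \clj^n[\Phi]\le a_4\big(n^{-\nu/2}+n^{1/2-\nu}\big).
\]
This tends to zero because $\nu>1/2$.
\end{proof}

The second lemma involves no policy. Let $\ell_k^n=\sum_{i\le k}\lambda_i^n/m_i$, and note that $\ell_k^n\to\ell_k$.

\begin{lemma}\label{passage}
Fix $k\in\KK$, and let $d_n$ be numbers with $n^{1-\alpha}(\pi^n(\ell_k^n)-d_n)\to b\in\RR$. Then
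\[
\clj^n[\Gamma(B_k-d_n\iota)]\to w(b,\sigma_k^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Reduction to passage times.} Let $X=B_k-d_n\iota$ and $\hat X(t)=n^{-\alpha}X(nt)$, and for $x>0$ let $\tau_x=\inf\{t:\hat X(t)<-x\}$. Since
\[
\Gamma(\hat X)(t)=\hat X(t)-\inf_{0\le s\le t}\hat X(s)=\hat X(t)+\int_0^\infty1_{\{\tau_x\le t\}}\,dx,
\]
we have
\[
\clj^n[\Gamma(X)]=\clj^n[X]+\frac{z_n}\gamma,\qquad\text{where}\quad z_n=\int_0^\infty\EE e^{-\gamma\tau_x}\,dx .
\]
By Assumption \ref{erg}, $\EE X(t)=\int_0^t\EE\ell_k^n(Y_s)\,ds-d_nt=(\pi^n(\ell_k^n)-d_n)t+O(1/r)$. So $\clj^n[X]\to b/\gamma^2$ by \eqref{scales}, and it remains to show that
\[
z_n\to z^*:=\frac{-b+\sqrt{b^2+2\gamma\sigma_k^2}}{2\gamma}.
\]
The roots of $\gamma z^2+bz-\sigma_k^2/2$ are $z^*\ge0$ and a nonpositive number. Hence
\[
p(z)=\frac{\sigma_k^2}{2z^2}-\frac bz-\gamma
\]
is negative for $z>z^*$ and positive for $0<z<z^*$.

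\medskip
\emph{Step 2: A test function.} Fix $z>0$ and put $\theta=n^{-\alpha}/z$. The pair $(X,Y)$ is a Markov process in which $X$ has slope $-d_n$ and, for each $i\le k$, jumps up at rate $\lambda_i^n(Y)$ by an exponential amount with mean $1/m_i$. Its generator maps $e^{-\theta x}h(y)$ to $e^{-\theta x}(r\QQ^nh+\varphi h)(y)$, where
\[
\varphi=\theta d_n-\sum_{i\le k}\frac{\theta\lambda_i^n}{m_i+\theta}
=\theta(d_n-\ell_k^n)+\theta^2\sum_{i\le k}\frac{\lambda_i^n}{m_i^2}+O(\theta^3).
\]
Take $h=1+h_1+h_2$, with $h_1=G^n\varphi/r$ and $h_2=G^n(\varphi h_1)/r$. By \eqref{poisson},
\[
r\QQ^nh+\varphi h=\pi^n(\varphi)+\pi^n(\varphi h_1)+\varphi h_2,
\]
and $h_1=O(\theta/r)$, $h_2=O(\theta^2/r^2)$. From \eqref{poisson} and \eqref{scales} we see that $h\to1$ and
\begin{align*}
n\pi^n(\varphi)&\to-\frac bz+\frac{1_{\{\nu\ge0\}}}{z^2}\sum_{i\le k}\frac{\lambda_i^*}{(\mu_i^*)^2},\\
n\pi^n(\varphi h_1)&=\frac{n\theta^2}r\Big(\pi^n(\ell_k^nG^n\ell_k^n)+O(\theta)\Big)\to\frac{1_{\{\nu\le0\}}}{z^2}\,\pi(\ell_kG\ell_k),\\
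n\varphi h_2&=\frac{n\theta^2}r\,O\Big(\frac\theta r\Big)\to0 .
\end{align*}
Therefore
\begin{equation}\label{drift}
n(r\QQ^nh+\varphi h)-\gamma h\to p(z)\qquad\text{uniformly on }\LL .
\end{equation}

\medskip
\emph{Step 3: Optional stopping.} The process $Z(t)=e^{-\gamma t-\hat X(t)/z}\,h(Y_{nt})$ is bounded on bounded time intervals. By Dynkin's formula and \eqref{drift}, for all large $n$ it is a supermartingale if $z>z^*$ and a submartingale if $z<z^*$, in the filtration of $(\hat X,Y_{n\cdot})$. Since $\hat X$ has no downward jumps, $\hat X(\tau_x)=-x$ when $\tau_x<\infty$, and $|Z(t)|\le\|h\|e^{x/z-\gamma t}$ for $t\le\tau_x$. Stop at $t\wedge\tau_x$ and let $t\to\infty$. With $\kappa_n=\max h/\min h\to1$, this gives, for large $n$ and all $x>0$,
\[
\EE e^{-\gamma\tau_x}\le\kappa_ne^{-x/z}\quad\text{if }z>z^*,\qquad\qquad
\EE e^{-\gamma\tau_x}\ge\kappa_n^{-1}e^{-x/z}\quad\text{if }0<z<z^* .
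\]
Integrating over $x$, we find $\limsup z_n\le z$ for every $z>z^*$ and $\liminf z_n\ge z$ for every $z\in(0,z^*)$. As $z_n\ge0$, it follows that $z_n\to z^*$, also when $z^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Assumption \ref{ht}, Lemma \ref{passage} applies with $k=K$, $d_n=1$ and $b=\sum_ib_i$. It gives
\begin{equation}\label{all}
c_K\mu_K^*\,\clj^n[R_K]\to J^* .
\end{equation}
If $K\ge2$, we apply it again with $k=K-1$ and $d_n=\pi^n(\ell_{K-1}^n)+\beta n^{\alpha-1}$, where $\beta>0$. Here $d_n\to1-\lambda_K^*/\mu_K^*<1$, so $R_{K-1}\le\Gamma(B_{K-1}-d_n\iota)$ for large $n$. Thus $\limsup\clj^n[R_{K-1}]\le w(-\beta,\sigma_{K-1}^2)\le\sigma_{K-1}^2/(2\gamma\beta)$. Since $\beta$ is arbitrary,
\begin{equation}\label{top}
\clj^n[R_{K-1}]\to0 .
\end{equation}

Now write the cost as $\sum_i(c_im_i)\,\clj^n[Q_i/m_i]$. For any sequence of admissible policies, Lemma \ref{compare}(ii) yields
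\[
\hat J^n(T^n)\ge\Big(\min_ic_im_i\Big)\Big(\clj^n[R_K]-2\clj^n[\Phi]-O(n^{-\alpha})\Big).
\]
For the $c\mu^*$ rule, Lemma \ref{compare}(i) with $k=K$ and $k=K-1$ yields
\[
\hat J^n(\T^n)\le c_Km_K\Big(\clj^n[R_K]+2\clj^n[\Phi]\Big)+\Big(\max_ic_im_i\Big)\Big(\clj^n[R_{K-1}]+2\clj^n[\Phi]\Big),
\]
where the last term is absent if $K=1$. Both $\min_ic_im_i$ and $c_Km_K$ tend to $c_K\mu_K^*$. By Lemma \ref{average}, \eqref{all} and \eqref{top}, both right sides therefore tend to $J^*$. Since $\T^n$ is itself admissible, the theorem follows.
\end{proof}

\appendix

\section{Value of the Brownian control problem}\label{brownian}

This appendix is not needed for Theorem \ref{thm}. In \cite[Theorem 4.1]{bgl} the limiting cost is given as the value of a Brownian control problem, namely
\begin{equation}\label{bcp}
c_K\mu_K^*\int_0^\infty e^{-\gamma t}\,\EE\,\Gamma(X^*)(t)\,dt,\qquad X^*=\sum_{i\in\KK}\frac{X_i}{\mu_i^*}.
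\end{equation}
Here $(X_i)_{i\in\KK}$ is a Brownian motion started at $0$, with drift $(\mu_i^*b_i)_{i\in\KK}$ and covariance matrix
\[
1_{\{\nu\ge0\}}\operatorname{diag}(2\lambda^*)+1_{\{\nu\le0\}}\Lambda,\qquad
\Lambda_{ij}=\pi\big((\lambda_i-\lambda_i^*)G\lambda_j+(\lambda_j-\lambda_j^*)G\lambda_i\big).
\]
Since $\pi(Gf)=0$ for all $f$, the Brownian motion $X^*$ has drift $b=\sum_ib_i$ and variance $\sigma_K^2$. With $p$ as in the proof of Lemma \ref{passage} for $k=K$, the process $e^{-\gamma t-X^*(t)/z}$ is $e^{p(z)t}$ times a positive martingale. Steps 1 and 3 of that proof, with $X^*$ in place of $\hat X$ and $h\equiv1$, then show that \eqref{bcp} equals $c_K\mu_K^*\,w(b,\sigma_K^2)=J^*$.

\end{document}
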